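\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rank functions on inverse semigroups]{Rank functions on inverse semigroups,\\ local groups and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite dimensional irreducible representations of an inverse semigroup are induced from the local groups of its groupoid of filters.
We ask whether induction still accounts for everything when dimension varies continuously, that is, for Sylvester rank functions on the semigroup algebra.
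Over any field, we show that the rank functions lying over an amenable invariant measure correspond bijectively to the invariant fields of rank functions on the local groups.
In characteristic zero this characterizes amenability of groups:
a countable group is amenable if and only if the correspondence holds, over every invariant measure, for all countable $E$-unitary inverse semigroups with that maximum group image.
The correspondence fails for the free inverse monoid on two generators.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Since the work of Munn \cite{Munn}, a guiding aim in the representation theory of inverse semigroups has been to reduce it to that of groups.
The appropriate groups are the local groups of Paterson's \'etale groupoid \cite{Paterson}.
Lawson, Margolis and Steinberg \cite{LMS}, building on Lenz \cite{Lenz}, identified this groupoid with the groupoid of filters.
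They used it to reprove Steinberg's theorem \cite{Steinberg} that each finite dimensional irreducible representation is induced from the local group of a finite orbit.

Finite orbits are usually a small part of the groupoid, and so one would like to go further.
For arbitrary simple modules the expected statement fails even for annihilators: see the counterexamples to Exel's Effros--Hahn conjecture in \cite{EH}.
But there is an intermediate class, consisting of the representations in which every matrix has a finite, possibly non-integral, rank.
It includes representations by matrices over division rings, asymptotic matrix representations, and representations in continuous regular rank rings and tracial von Neumann algebras.
The invariant of such a representation is its \emph{Sylvester rank function}, which plays the part of a character and makes sense over every field.

We shall see that a rank function has \emph{local data}: an invariant measure on the space of identities of the groupoid, and a rank function on the algebra of almost every local group.
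The question is whether rank functions and local data are the same thing.
Our answer has two parts.

Theorem~\ref{induction} says that they are whenever the orbit relation is amenable with respect to the measure.
Every choice of local data then comes from exactly one rank function, which is given by a formula.
The field and the local groups are arbitrary, and the groupoid need not be Hausdorff.
In particular, for a countable inverse semigroup with amenable groupoid, the classification of rank functions is reduced completely to groups.

Theorem~\ref{main} is a converse.
In characteristic zero, a countable group $\Gamma$ is amenable if and only if rank functions are determined by their local data on every countable $E$-unitary inverse semigroup with maximum group image $\Gamma$.
For each non-amenable $\Gamma$, with or without free subgroups, we construct two different rank functions over a measure for which almost all local groups are trivial.
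This cannot happen for traces.
By Neshveyev's theorem \cite{Neshveyev}, the traces on the $C^{\ast}$-algebra of a Hausdorff \'etale groupoid are classified by local data with no amenability assumption.
We do not prove the converse in positive characteristic, and we do not claim that every individual non-amenable measure gives a counterexample.

The closest earlier results concern crossed products.
Ara and Claramunt \cite{AC} proved existence and uniqueness of the rank function over a full ergodic measure for a homeomorphism of the Cantor set.
Jiang and Li \cite{JL} constructed extensions of invariant rank functions to crossed products by amenable groups.
The approximation of ranks on finite pieces used in Section~3 is familiar from these papers and from work of Elek \cite{Elek}.
The sources of the ideas used in Section~4 are given there.

Background on inverse semigroups may be found in \cite{Lawson}.
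Throughout, $S$ is a countable inverse semigroup, $E(S)$ is its semilattice of idempotents, $k$ is a field and $kS$ is the semigroup algebra.
We call $S$ \emph{$E$-unitary} if only idempotents map to the identity of its maximum group image.
The domain and range of an arrow $g$ in a groupoid are written $\dom(g)$ and $\ran(g)$.
A \emph{bisection} is a set of arrows on which both of these maps are injective.

\section{The local data of a rank function}

In this section we attach to each rank function a measure and a field of rank functions on the local groups.
The union of the local groups is seldom open, and so the first task is to extend rank functions to Borel functions on the groupoid.

\subsection{Rank functions and measures}

Let $G$ be the groupoid of filters of $S$ with Paterson's topology \cite[Section~3.3]{LMS}.
Let $X$ be its space of identities, which we regard as the space of filters in $E(S)$.
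Write $G_x$ for the local group at $x$ and $\Iso$ for the union of the local groups.
The space $X$ is Hausdorff and has a countable basis of compact open sets.
The set $U_s$ of filters containing $s$ is a compact open bisection.
These sets cover $G$ and satisfy $U_sU_t=U_{st}$.

Let $kG$ be the convolution algebra spanned by the characteristic functions of the compact open bisections.
The map $s\mapsto 1_{U_s}$ extends to an isomorphism $kS\to kG$ \cite{Steinberg}, and we identify the two algebras.
The arguments of Sections~2 and~3 apply unchanged to $kG$ for any second countable ample groupoid $G$, with $U_s$ running over all compact open bisections.

A \emph{rank function} on a ring with local units assigns a real number $\rho(A)\geq 0$ to each matrix $A$ over the ring, subject to the following axioms.
\begin{description}
\item[{\rm (R1)}] Zero matrices have rank zero.
\item[{\rm (R2)}] $\rho(AB)\leq\min\{\rho(A),\rho(B)\}$.
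\item[{\rm (R3)}] $\rho\left(\begin{smallmatrix}A&0\\0&B\end{smallmatrix}\right)=\rho(A)+\rho(B)$.
\item[{\rm (R4)}] $\rho\left(\begin{smallmatrix}A&C\\0&B\end{smallmatrix}\right)\geq\rho(A)+\rho(B)$.
\end{description}
On a unital ring, $\rho$ is \emph{normalized} if $\rho(1)=1$.
Axioms (R2) and (R3) imply that $\rho(A+B)\leq\rho(A)+\rho(B)$.
They also imply that $\rho(A(p+q))=\rho(Ap)+\rho(Aq)$ for orthogonal idempotents $p,q$ commuting with the entries of $A$.

Let $\rho$ be a rank function on $kG$.
Then $O\mapsto\rho(1_O)$ is finitely additive on compact open subsets of $X$, and so extends to a Radon measure $\mu$.
We call this the \emph{measure of $\rho$}.
By inclusion--exclusion it is determined by the numbers $\rho(e)$ with $e\in E(S)$.
For a compact open bisection $U$, axiom (R2) gives $\mu(\dom(U))=\rho(1_U)=\mu(\ran(U))$.
It follows that $\mu$ is \emph{invariant}: the domain and range of every Borel bisection have the same measure.

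\subsection{The Borel extension}

Let $\B$ be the convolution algebra spanned by the functions $1_W$, where $W$ is a Borel subset of a compact open bisection.
Given an invariant Radon measure $\mu$ and a matrix $A$ over $\B$, put
$$\|A\|=\mu(\dom(\supp A)).$$
Then $\|A+B\|\leq\|A\|+\|B\|$ and $\|AB\|\leq\|B\|$.
If $\supp B$ is covered by $m$ open bisections then invariance gives $\|AB\|\leq m\|A\|$.
Consequently
\begin{equation}\label{cont}
\|AB-A'B'\|\leq m\|A-A'\|+\|B-B'\|.
\end{equation}

\begin{lemma}\label{borel}
A rank function $\rho$ on $kG$ with measure $\mu$ has a unique extension to a rank function on $\B$ such that $\rho(1_E)=\mu(E)$ for all relatively compact Borel sets $E\subseteq X$.
If $A$ has $n$ columns then
\begin{equation}\label{bound}
\rho(A)\leq n\|A\|.
\end{equation}
\end{lemma}

\begin{proof}
First let $A=\sum_i A_i1_{U_i}$, with scalar matrices $A_i$ and compact open bisections $U_i$.
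Suppose that $A$ vanishes on $\dom^{-1}(x)$.
Group together those $U_i$ which contain the same arrow with domain $x$.
The coefficients in each group sum to zero.
The bisections in a group continue to agree near $x$, and each $\dom(U_i)$ is clopen, and so $A$ vanishes on $\dom^{-1}(y)$ for all $y$ near $x$.
Thus $\dom(\supp A)$ is compact.
For each compact open set $O$ containing it we have $A=A1_O$, whence $\rho(A)\leq n\mu(O)$.
This proves \eqref{bound} over $kG$.

A matrix over $\B$ has the form $A=\sum_iA_i1_{U_i}1_{E_i}$ with $E_i\subseteq\dom(U_i)$ Borel.
Approximating the $E_i$ in measure by compact open sets, we obtain matrices $A^{(j)}$ over $kG$ with $\|A-A^{(j)}\|\to0$.
By the first paragraph, $\rho(A^{(j)})$ converges to a limit independent of the sequence, and we call this limit $\rho(A)$.
The axioms pass to the limit, using \eqref{cont} for (R2), and $\rho(1_E)=\mu(E)$.

Any rank function with $\rho(1_E)=\mu(E)$ for all $E$ satisfies \eqref{bound}, because $A=A1_{\dom(\supp A)}$.
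This gives uniqueness.
\end{proof}

\subsection{Fields of rank functions}

For a matrix $A$ over $\B$, let $A_x$ be its restriction to $G_x$, which is a matrix over $kG_x$.
Let $\I$ be the subalgebra of functions supported in $\Iso$.
On $\I$ the map $A\mapsto A_x$ is a homomorphism, and the functions $1_E$ with $E\subseteq X$ are central.

An \emph{invariant field} over $\mu$ is a family of normalized rank functions $\rho_x$ on the algebras $kG_x$ such that the following hold for each matrix $A$ over $\B$.
\begin{description}
\item[{\rm (F1)}] The function $x\mapsto\rho_x(A_x)$ is $\mu$-measurable.
\item[{\rm (F2)}] For almost every $x$, we have $\rho_{\ran(g)}(gA_xg^{-1})=\rho_x(A_x)$ whenever $\dom(g)=x$.
\end{description}
We identify two fields if, for each $A$, the functions in (F1) agree almost everywhere.

\begin{proposition}\label{local}
Let $\rho$ be a rank function on $kG$ with measure $\mu$.
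There is a unique invariant field over $\mu$ such that
\begin{equation}\label{disint}
\rho(A)=\int_X\rho_x(A_x)\,d\mu(x)\quad\mbox{for all matrices $A$ over $\I$.}
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\mu\neq0$.
For $A$ over $\I$, the function $E\mapsto\rho(A1_E)$ is finitely additive.
By \eqref{bound} it is a finite measure with a bounded density $f_A$ with respect to $\mu$.
Each instance of (R1)--(R4) holds almost everywhere for these densities.
Also $f_A=f_B$ almost everywhere on the set where $A_x=B_x$.
Condition \eqref{disint} says precisely that $\rho_x(A_x)=f_A(x)$ almost everywhere, for each $A$, and so uniqueness is clear.

Since $k$ may be uncountable, the densities must be chosen coherently.
By the lifting theorem \cite{Maharam}, there is a positive unital algebra homomorphism $f\mapsto\widehat f$ selecting a bounded $\mu$-measurable representative of each class in $L^{\infty}(X,\mu)$.
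Let $\mathcal E$ be the countable Boolean algebra generated by the sets $\dom(U_s\cap\Iso)$ and $\dom(U_s\cap U_t)$.
There is a conull set $X_0$ on which $\widehat{1_E}=1_E$ for all $E\in\mathcal E$.

Let $\I_0$ be the algebra generated by the functions $1_{U_s\cap\Iso}$.
It maps onto every $kG_x$.
For matrices $A,B$ over $\I_0$, the set $\{x\colon A_x=B_x\}$ belongs to $\mathcal E$.
Hence for $x\in X_0$ the rule $\rho_x(A_x)=\widehat{f_A}(x)$, with $A$ over $\I_0$, is well defined and gives a normalized rank function.
Choose $\rho_x$ arbitrarily outside $X_0$.
Every matrix $A$ over $\I$ is a finite sum $\sum_iA^{(i)}1_{E_i}$ with $A^{(i)}$ over $\I_0$ and the $E_i$ disjoint.
Therefore $\rho_x(A_x)=f_A(x)$ almost everywhere, which gives (F1) and \eqref{disint}.

Finally, if $A$ is over $\I$ and $E\subseteq\dom(U_s)$ is Borel, then $sA1_Es^{-1}$ is over $\I$ and has the same rank as $A1_E$.
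Condition (F2) now follows from \eqref{disint} and the invariance of $\mu$.
\end{proof}

We call $(\mu,(\rho_x))$ the \emph{local data} of $\rho$.

\section{Induction from the local groups}

Section~2 led from a rank function to its local data.
We now go in the opposite direction, first for finite equivalence relations and then for their increasing unions.

\subsection{Finite pieces of orbits}

Let $C$ be a finite subset of an orbit and let $x\in C$.
Choose an arrow $t_y$ from $x$ to $y$ for each $y\in C$.
For a matrix $A$ over $\B$, let $A[C]$ be the block matrix over $kG_x$ whose $(z,y)$ block is
$$\sum_{\dom(g)=y,\ \ran(g)=z}A(g)\,t_z^{-1}gt_y .$$
Changing the arrows multiplies $A[C]$ on both sides by invertible matrices, and so does not affect its rank.

Fix an invariant Radon measure $\mu$ and an invariant field $(\rho_x)$.
Let $\mathcal R$ be a Borel equivalence relation on $X$ whose classes $C(x)$ are finite and contained in orbits.
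Let $\B_{\mathcal R}$ be the subalgebra of $\B$ consisting of functions supported on arrows whose endpoints are $\mathcal R$-related.
It contains $\I$.

\begin{lemma}\label{finite}
There is exactly one rank function on $\B_{\mathcal R}$ satisfying \eqref{disint}, namely
$$\rho_{\mathcal R}(A)=\int_X\frac{\rho_x(A[C(x)])}{|C(x)|}\,d\mu(x).$$
It satisfies \eqref{bound}.
\end{lemma}

\begin{proof}
By a \emph{tower} we mean Borel bisections $W_1,\ldots,W_l$, each contained in some $U_s$, which have a common domain $D$ and disjoint ranges, and which carry each $x\in D$ to the $l$ points of $C(x)$.
The union $Y$ of the ranges is the \emph{range} of the tower.
The space $X$ is a countable disjoint union of ranges of towers.
To see this, choose a Borel transversal and a Borel enumeration of each class.
Then partition the transversal according to the size of the class and the first elements of $S$, in a fixed enumeration, that reach its points.

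Let $A$ be over $\B_{\mathcal R}$, and for a given tower put $A'=(1_{W_i^{-1}}A1_{W_j})_{i,j}$.
Since $D$ meets each class at most once, $A'$ is over $\I$.
For $x\in D$ we have $A'_x=A[C(x)]$, and the matrix $A[C(x)]$ based at another point of the class is obtained by conjugating by the appropriate $W_i$.
By (F1) and (F2), the integrand in the statement is therefore measurable and almost everywhere constant on classes.
Its integral over $Y$ is $\int_D\rho_x(A'_x)\,d\mu(x)$.

Suppose that $\rho$ is a rank function on $\B_{\mathcal R}$ satisfying \eqref{disint}.
Then $\rho(1_E)=\mu(E)$, and so \eqref{bound} holds.
The idempotents $1_Y$ commute with $A$, and thus $\rho(A)=\sum_Y\rho(A1_Y)$.
Each of $A1_Y$ and $A'$ is obtained from the other by multiplying on both sides by matrices over $\B_{\mathcal R}$.
Hence $\rho(A1_Y)=\rho(A')=\int_D\rho_x(A'_x)\,d\mu(x)$, and so $\rho=\rho_{\mathcal R}$.

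For existence, note that the towers and the invariance of $\mu$ give
\begin{equation}\label{average}
\int_X\frac1{|C(x)|}\sum_{y\in C(x)}f(y)\,d\mu(x)=\int_Xf\,d\mu
\end{equation}
for measurable $f\geq0$.
If $A$ has $n$ columns then $A[C]$ has at most $n|C\cap\dom(\supp A)|$ non-zero columns.
Thus $\rho_{\mathcal R}$ satisfies \eqref{bound} and is finite.
On $\B_{\mathcal R}$ the map $A\mapsto A[C(x)]$ is a homomorphism, and so $\rho_{\mathcal R}$ is a rank function.
If $A$ is over $\I$ then $A[C(x)]$ is block diagonal, and by (F2) its rank is $\sum_{y\in C(x)}\rho_y(A_y)$ almost everywhere.
Now \eqref{average} gives \eqref{disint}.
\end{proof}

\subsection{The induction theorem}

Call an invariant Radon measure $\mu$ \emph{amenable} if, on an invariant conull Borel set, the orbit relation is the union of an increasing sequence of Borel equivalence relations $\mathcal R_n$ with finite classes $C_n(x)$.
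We extend each $\mathcal R_n$ by equality to the rest of $X$.
By the theorem of Connes, Feldman and Weiss \cite{CFW}, this condition is equivalent to amenability of the measured orbit relation.
It therefore holds for every $\mu$ if $G$ is amenable \cite{ADR}.
It also holds for atomic measures, whatever $S$ may be.

\begin{theorem}\label{induction}
Let $S$ be a countable inverse semigroup, $k$ a field and $\mu$ an amenable invariant Radon measure on $X$.
Taking local data is a bijection from the rank functions on $kS$ with measure $\mu$ to the invariant fields over $\mu$.
Its inverse is given by
\begin{equation}\label{formula}
\rho(A)=\lim_{n\to\infty}\int_X\frac{\rho_x(A[C_n(x)])}{|C_n(x)|}\,d\mu(x).
\end{equation}
\end{theorem}

\begin{proof}
For $A$ over $\B$, let $A^{(n)}$ be its restriction to the arrows with $\mathcal R_n$-related endpoints.
The support of $A$ meets each fibre of $\dom$ in a finite set, and $\|A\|$ is finite.
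Hence $\|A-A^{(n)}\|\to0$.
The integral in \eqref{formula} is $\rho_{\mathcal R_n}(A^{(n)})$.

Suppose that $\rho$ has local data $(\mu,(\rho_x))$.
By Lemma~\ref{finite}, its Borel extension agrees with $\rho_{\mathcal R_n}$ on $\B_{\mathcal R_n}$.
Now \eqref{bound} gives \eqref{formula}.
In particular, $\rho$ is determined by its local data.

Conversely, let $(\rho_x)$ be an invariant field.
For $A$ over $\B$, define $\rho(A)$ to be the limit of the bounded sequence $\rho_{\mathcal R_n}(A^{(n)})$ along a fixed non-principal ultrafilter.
Axioms (R1), (R3) and (R4) are immediate.
By \eqref{cont} we have $\|(AB)^{(n)}-A^{(n)}B^{(n)}\|\to0$.
Since every $\rho_{\mathcal R_n}$ satisfies \eqref{bound}, axiom (R2) follows.
Moreover, $\rho$ satisfies \eqref{disint}.
Its restriction to $kS$ thus has measure $\mu$, and by Lemma~\ref{borel} the Borel extension of this restriction is $\rho$ itself.
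The restriction therefore has the given local data.
\end{proof}

Let us see how this relates to the finite dimensional theory.

\begin{corollary}
Let $\theta\colon kS\to M_m(D)$ be a homomorphism, where $D$ is a division ring.
There are finitely many finite orbits $C_i$, with base points $x_i$, positive integers $m_i$ and normalized rank functions $\rho_i$ on $kG_{x_i}$, such that
$$\operatorname{rank}_D\theta(A)=\sum_i m_i\,\rho_i(A[C_i])$$
for all matrices $A$ over $kS$.
\end{corollary}

\begin{proof}
The measure of $\operatorname{rank}_D\circ\,\theta$ takes values in $\{0,\ldots,m\}$ on compact open sets.
It is therefore a finite sum of unit point masses, and by invariance it is supported on finite orbits.
Apply Theorem~\ref{induction} with these orbits as classes.
\end{proof}

The induced representations of \cite[Section~4]{LMS} are obtained by following $A\mapsto A[C]$ with a representation of the local group.
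Formula \eqref{formula} is thus their continuation to infinite orbits.
It also gives an approximation theorem, valid in every characteristic, which applies for example to the normalized ranks in any sequence of matrix representations.

\begin{corollary}
Let $\mu$ be amenable and suppose that almost all local groups are trivial.
Let $\rho_j$ be rank functions on $kS$ such that $\rho_j(e)\to\mu(U_e)$ for every idempotent $e$.
Then for every matrix $A$ over $kS$,
$$\lim_{j\to\infty}\rho_j(A)=\lim_{n\to\infty}\int_X\frac{\operatorname{rank}_kA[C_n(x)]}{|C_n(x)|}\,d\mu(x).$$
\end{corollary}

\begin{proof}
The sequence $\rho_j(A)$ is bounded, since $\rho_j(s)=\rho_j(s^{-1}s)$.
Along any non-principal ultrafilter, the $\rho_j$ converge to a rank function with measure $\mu$.
There is only one invariant field over $\mu$, and so Theorem~\ref{induction} identifies the limit.
\end{proof}

\section{Rank functions not determined by their local data}

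We now show that uniqueness fails over every non-amenable group.
Let $F$ be the free group on $a$ and $b$.
The main step is to twist the permutation representation of $F$ on an expander, over a division ring, so that $1+a+b$ loses a fixed proportion of its rank.
A branching random walk then carries this phenomenon into the given group.

In this section $k$ has characteristic zero.
Rank functions restrict to subrings, and so in the constructions we may assume that $k$ is algebraically closed.

\subsection{Families of subspaces on an expander}

The first lemma is a version of the isotropic position theorems of Barthe \cite{Barthe} and Forster \cite{Forster}.
We supply a proof of the form that we need.

\begin{lemma}\label{position}
Let $(W_v)$ be a finite family of subspaces of a finite dimensional complex vector space $V$.
Suppose that $\sum_v\dim(W_v\cap L)\leq t\dim L$ for every subspace $L$, and let $t'>t$.
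Then $V$ has an inner product for which the orthogonal projections $\Pi_v$ onto the $W_v$ satisfy $\sum_v\Pi_v\leq t'$.
\end{lemma}

\begin{proof}
Fix an inner product on $V$ and a basis of each $W_v$.
For positive definite $H$, let $H_v$ be the Gram matrix of this basis for the form $\langle H\cdot,\cdot\rangle$, and put
$$f(H)=\sum_v\log\det H_v-t'\log\det H+\tr H.$$
Let $B\neq0$ be Hermitian with eigenvalues $b_1\geq b_2\geq\cdots$.
By the Cauchy--Binet formula,
$$\det(e^{uB})_v=\sum_I|p_{v,I}|^2\exp\Big(u\sum_{i\in I}b_i\Big),$$
where the $p_{v,I}$ are the Pl\"ucker coordinates of $W_v$ in an orthonormal eigenbasis.
Hence $u\mapsto f(e^{uB})$ is convex.

We claim that it tends to infinity as $u\to\infty$.
If $b_1>0$ then the trace term dominates.
Otherwise, let $L_r$ be the span of the eigenvectors with eigenvalue at most $-r$.
The set $I$ of pivots in an echelon basis of $W_v$ has $p_{v,I}\neq0$ and $\sum_{i\in I}b_i=-\int_0^\infty\dim(W_v\cap L_r)\,dr$.
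Thus the slope at infinity is at least
$$\int_0^\infty\Big(t'\dim L_r-\sum_v\dim(W_v\cap L_r)\Big)\,dr>0,$$
which proves the claim.

By convexity and compactness of the unit sphere, $f(e^B)>f(1)$ for all $B$ of sufficiently large norm.
Hence $f$ has a minimum at some $H$.
Differentiating along $H^{1/2}e^{uB}H^{1/2}$ gives $\sum_v\Pi_v=t'-H$, where $\Pi_v$ is the orthogonal projection onto $H^{1/2}W_v$.
The inner product $\langle H\cdot,\cdot\rangle$ is therefore as required.
\end{proof}

Let $F$ act on a finite set $\Lambda$ with $P>3$ elements, and put $M=\frac14(a+a^{-1}+b+b^{-1})$.
Assume that the action has \emph{spectral gap} $\varepsilon>0$.
This means that $\langle f,(1-M)f\rangle\geq\varepsilon\langle f,f\rangle$ for all functions $f$ on $\Lambda$ with sum zero.

Let $Q$ be the quiver with vertices $v$ and $v'$ for $v\in\Lambda$, and with an arrow $v\to(hv)'$ of \emph{type $h$} for each $v\in\Lambda$ and $h\in\{1,a,b\}$.
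By a \emph{module} we mean a finite dimensional representation of $Q$ over $k$, regarded as a left module over the path algebra $kQ$.
For a module $Y$, put
$$|Y|=\sum_{v\in\Lambda}\dim Y_v
\quad\mbox{and}\quad
\chi(Y)=\sum_{v\in\Lambda}\dim Y_{v'}-2|Y|.$$
Both quantities are additive on short exact sequences.

Let $K$ be the module with $K_v=k$ and $K_{v'}=k^3/k(1,1,1)$, in which the arrows of the three types send $1$ to the images of the three standard basis vectors.
If $V$ is a finite dimensional vector space, $W$ is a submodule of $K\otimes V$ and $L$ is a subspace of $V$, we write $W(L)=W\cap(K\otimes L)$.

\begin{lemma}\label{expansion}
If $|W(L)|\leq\frac{2P}3\dim L$ for all subspaces $L$ of $V$, then $\chi(W)\geq\frac\varepsilon3|W|$.
\end{lemma}

\begin{proof}
For each value of $\dim V$ this is a first-order statement about the algebraically closed field $k$, and so we may take $k=\mathbb C$.
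The spaces $W_v$ are subspaces of $V$.
The three arrows ending at $v'$ give a map $\bigoplus_hW_{h^{-1}v}\to W_{v'}$ whose kernel is isomorphic to $\bigcap_hW_{h^{-1}v}$.
Summing over $v$, we obtain
$$\chi(W)\geq|W|-\sum_v\dim(W_v\cap W_{a^{-1}v}\cap W_{b^{-1}v}).$$
Apply Lemma~\ref{position} with any $t'>2P/3$.
Regard $\Pi=(\Pi_v)$ as a function on $\Lambda$ with values in the operators on $V$, with the Hilbert--Schmidt inner product, and let $\overline\Pi$ be its mean.
We have $\dim(W_v\cap W_w)\leq\tr(\Pi_v\Pi_w)$ and $\langle\Pi,\Pi\rangle=|W|$.
Therefore
$$\chi(W)\geq\langle\Pi,(1-M)\Pi\rangle\geq\varepsilon\big(|W|-P\tr\overline\Pi^{\,2}\big)\geq\varepsilon\Big(1-\frac{t'}P\Big)|W|,$$
because $\overline\Pi\leq t'/P$ and $P\tr\overline\Pi=|W|$.
Now let $t'$ decrease to $2P/3$.
\end{proof}

\subsection{A dimension function on modules}

The maximum of $\chi$ over the quotients of $Y$ is the asymptotic dimension of the space of homomorphisms from $Y$ to a general representation with equal dimensions at all vertices; see Crawley-Boevey \cite{CB}.
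We modify this maximum by adding a reward for each large piece of $K$ found in the quotient.
The idea is akin to Hrushovski's use of predimensions \cite{Hrushovski}.

Put $\lambda=\lfloor\varepsilon P/9\rfloor$.
Call a submodule $W$ of $K\otimes V$
\begin{itemize}
\item \emph{thin} if $|W(L)|\leq\frac P3\dim L$ for all subspaces $L$ of $V$;
\item \emph{thick} if $|W|-|W(L)|\geq\frac{2P}3\dim V/L$ for all subspaces $L$ of $V$.
\end{itemize}
A \emph{marking} of a module $Y$ consists of a quotient $Y'$ of $Y$, a finite dimensional space $V$, a thick submodule $W$ of $K\otimes V$, and a homomorphism $\varphi\colon W\to Y'$ whose kernel is thin.
Its \emph{value} is the integer
$$\chi(Y')-\chi(W)+\lambda\dim V.$$
Every marking satisfies
\begin{equation}\label{size}
\tfrac P3\dim V\leq|W|-|\ker\varphi|\leq|Y|,
\end{equation}
and so only finitely many values occur.
Let $\delta(Y)$ be the largest.
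Taking $Y'=0$ and $V=0$ shows that $\delta(Y)\geq0$.

\begin{lemma}\label{delta}\mbox{}
\begin{description}
\item[{\rm (i)}] If $Y_1\to Y\to Y_2\to0$ is exact then $\delta(Y_2)\leq\delta(Y)\leq\delta(Y_1)+\delta(Y_2)$.
\item[{\rm (ii)}] $\delta(Y_1\oplus Y_2)=\delta(Y_1)+\delta(Y_2)$.
\item[{\rm (iii)}] $\delta(kQe_z)=1$ for each vertex idempotent $e_z$, and $\delta(kQe_v/kQ\alpha)=0$ for each arrow $\alpha$ starting at $v$.
\item[{\rm (iv)}] $\delta(K)\geq\lambda$.
\end{description}
\end{lemma}

\begin{proof}
(i) A marking of $Y_2$ is also a marking of $Y$, which gives the first inequality.
For the second, take a marking $(Y',V,W,\varphi)$ of $Y$.
Let $Y_1'$ be the image of $Y_1$ in $Y'$, and put $U=\varphi^{-1}(Y_1')$.
Choose a subspace $L_1$ of $V$ maximizing $|U(L)|-\frac{2P}3\dim L$.
Then choose $L_2$ maximizing $|U(L)|-\frac P3\dim L$ among the subspaces containing $L_1$.
(These are two steps of a Harder--Narasimhan filtration.)
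We shall use $L_1$ to mark $Y_1$ and $V/L_2$ to mark $Y_2$.

By the choice of $L_1$, the submodule $U(L_1)$ of $K\otimes L_1$ is thick.
The restriction $U(L_1)\to Y_1'$ of $\varphi$ has kernel $(\ker\varphi)(L_1)$, which is thin.
We obtain a marking of $Y_1$ with value
\begin{equation}\label{first}
\chi(Y_1')-\chi(U(L_1))+\lambda\dim L_1.
\end{equation}

Next, $W/W(L_2)$ is a thick submodule of $K\otimes(V/L_2)$.
Put
$$Y''=Y'/\big(Y_1'+\varphi(W(L_2))\big),$$
which is a quotient of $Y_2$.
The kernel of the induced map $W/W(L_2)\to Y''$ is the image of $U$.
For $L\supseteq L_2$, its intersection with $K\otimes(L/L_2)$ is $U(L)/U(L_2)$.
It is therefore thin by the choice of $L_2$, and we have a marking of $Y_2$.
The kernel of $Y'/Y_1'\to Y''$ is isomorphic to $W(L_2)/U(L_2)$, and so the value of this marking is
\begin{equation}\label{second}
\chi(Y')-\chi(Y_1')+\chi(U(L_2))-\chi(W)+\lambda\dim V/L_2.
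\end{equation}

The sum of \eqref{first} and \eqref{second} equals the original value plus
$$\chi(N)-\lambda\dim L_2/L_1,\quad\mbox{where }N=U(L_2)/U(L_1)\subseteq K\otimes(L_2/L_1).$$
By the choice of $L_1$, the module $N$ satisfies the hypothesis of Lemma~\ref{expansion}.
By the choice of $L_2$, we have $|N|\geq\frac P3\dim L_2/L_1$.
Hence $\chi(N)\geq\lambda\dim L_2/L_1$, and (i) follows.

(ii) In view of (i), it is enough to show that a direct sum of markings is a marking.
Let $W_i$ be a submodule of $K\otimes V_i$ for $i=1,2$.
Given $L\subseteq V_1\oplus V_2$, let $L'=L\cap V_1$ and let $L''$ be the projection of $L$ to $V_2$.
Then $\dim L=\dim L'+\dim L''$ and
$$|(W_1\oplus W_2)(L)|\leq|W_1(L')|+|W_2(L'')|.$$
It follows that direct sums preserve both thinness and thickness.

(iii) Each of these modules $Y$ has $|Y|\leq1$.
Since $P>3$, inequality \eqref{size} forces $V=0$ in every marking, and so $\delta(Y)$ is the maximum of $\chi$ over the quotients of $Y$.
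The module $kQe_{v'}$ is simple with $\chi=1$.
A non-zero quotient of $kQe_v$ has $\chi=j-2$, where $j$ is its total dimension at the primed vertices.
The largest possible $j$ is $3$ for $kQe_v$ and $2$ for $kQe_v/kQ\alpha$.

(iv) Take $V=k$ and $W=Y'=K$, and let $\varphi$ be the identity.
\end{proof}

We write $k^\Lambda\rtimes F$ for the crossed product of $F$ with the algebra of functions on $\Lambda$.
It is generated by $F$ and orthogonal idempotents $e_v$ with sum $1$, subject to $he_v=e_{hv}h$.

\begin{proposition}\label{expander}
The algebra $k^\Lambda\rtimes F$ has normalized rank functions $\rho_0$ and $\rho_1$ such that $\rho_0(e_v)=\rho_1(e_v)=1/P$ for all $v$, whereas
$$\rho_0(1+a+b)=1\quad\mbox{and}\quad\rho_1(1+a+b)\leq1-\lambda/P.$$
\end{proposition}

\begin{proof}
For $\rho_0$, take the normalized rank on $k(t)^\Lambda$, where $a$ and $b$ act as $t$ times their permutation matrices.
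The determinant of $1+a+b$ is a polynomial in $t$ with constant term $1$.

For $\rho_1$, we use a theorem of Schofield \cite[Theorem~7.12]{Schofield}: a Sylvester module rank function on an algebra over a field, taking values in $\frac1n\mathbb Z$ for some $n$, is induced by a homomorphism to a simple artinian ring.
By Lemma~\ref{delta}, this applies to $\delta/2P$.
We obtain a division ring $D$, a positive integer $d$ and a $D$--$kQ$-bimodule $R$ such that
$$\dim_D(R\otimes_{kQ}Y)=d\,\delta(Y)$$
for all modules $Y$.
By Lemma~\ref{delta}(iii), each $Re_z$ has dimension $d$, and right multiplication by an arrow $v\to w'$ is a bijection $Re_{w'}\to Re_v$.

Let $\alpha_h$ be the sum of the arrows of type $h$.
It gives a bijection from $\bigoplus_vRe_{v'}$ to $R_\Lambda=\bigoplus_vRe_v$, and $\alpha_he_v=e_{(hv)'}\alpha_h$.
Letting $h\in\{a,b\}$ act on the right as $\alpha_1^{-1}\alpha_h$, we make $R_\Lambda$ into a right $k^\Lambda\rtimes F$-module of dimension $dP$ over $D$.
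Let $\rho_1$ be the normalized rank on $R_\Lambda$.

Now $K$ is the cokernel of right multiplication by $\alpha_1+\alpha_a+\alpha_b$ from $\bigoplus_vkQe_{v'}$ to $\bigoplus_vkQe_v$.
Hence the cokernel of $1+a+b$ on $R_\Lambda$ is $R\otimes_{kQ}K$.
By Lemma~\ref{delta}(iv), it has dimension at least $d\lambda$.
\end{proof}

\subsection{The main result}

The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$.
By Selberg's theorem, the resulting actions of $F$ on the groups $\mathrm{SL}_2(\mathbb Z/p)$, for odd primes $p$, have a common spectral gap \cite[Chapter~4]{Lubotzky}.
We denote these $F$-sets by $\Lambda_n$ and fix such a gap $\varepsilon$.
Each non-identity element of $F$ has no fixed point in $\Lambda_n$ once $n$ is large.

Let $J$ be a finite probability space and let $\Omega=J^F$ carry the product measure $\nu$.
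The group $F$ acts by $(f\omega)(g)=\omega(gf)$.
The algebra of the transformation groupoid $F\ltimes\Omega$ is the crossed product $C(\Omega,k)\rtimes F$, where $C(\Omega,k)$ is the algebra of locally constant functions.

\begin{proposition}\label{bernoulli}
There are rank functions $\rho_0$ and $\rho_1$ on $C(\Omega,k)\rtimes F$, both with measure $\nu$, such that
$\rho_0(1+a+b)=1$ and $\rho_1(1+a+b)\leq1-\varepsilon/9$.
\end{proposition}

\begin{proof}
A colouring $\kappa\colon\Lambda_n\to J$ gives an equivariant map $\Lambda_n\to\Omega$, sending $v$ to $g\mapsto\kappa(gv)$.
Choose the colours independently at random.
The proportion of $\Lambda_n$ mapped into a given cylinder set has, for large $n$, the $\nu$-measure of that set as its mean, and has variance $O(1/|\Lambda_n|)$.
We can therefore choose colourings for which the images of the uniform measures converge to $\nu$.
Pull back the rank functions of Proposition~\ref{expander} along the resulting homomorphisms $C(\Omega,k)\rtimes F\to k^{\Lambda_n}\rtimes F$, and take limits along a non-principal ultrafilter.
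\end{proof}

It remains to place $F$ inside an arbitrary non-amenable group in a measurable sense.
This is the point of view of Gaboriau and Lyons \cite{GL}.
We can afford to discard a set of small measure, and so Kesten's criterion will be enough.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable group and $k$ a field of characteristic zero.
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is amenable.
\item For every countable $E$-unitary inverse semigroup $S$ with maximum group image $\Gamma$, taking local data is a bijection from the rank functions on $kS$ to the pairs consisting of an invariant Radon measure and an invariant field over it.
\item For every such $S$, an invariant measure for which almost all local groups are trivial is the measure of at most one rank function on $kS$.
\end{enumerate}
If $\Gamma$ is finitely generated, it is enough to consider finitely generated inverse monoids.
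\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2).
The groupoid of $S$ is that of a partial action of $\Gamma$ on $X$ \cite{MS}.
Its orbit relation is the restriction to $X$ of the orbit relation of the Borel globalization, to which any invariant Radon measure extends as a $\sigma$-finite invariant measure.
Such actions of amenable groups have hyperfinite orbit relations almost everywhere \cite{OW,CFW}.
Thus Theorem~\ref{induction} applies to every invariant measure.

(2)$\Rightarrow$(3).
The field $k$ has only one normalized rank function.

(3)$\Rightarrow$(1).
Suppose that $\Gamma$ is not amenable.
Choose $0<\eta<1/3$ such that $4\eta/(1-3\eta)<\varepsilon/36$.
By Kesten's theorem \cite{Kesten}, some finitely supported symmetric probability measure on $\Gamma$ acts on $\ell^2(\Gamma)$ with norm less than $1$.
A convolution power of it, which we call $p$, has norm at most $\eta$.
Let $\Sigma$ be the support of $p$ and take $J=\Sigma\times\Sigma$ with the measure $p\times p$.

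Write $\omega(1)=(\gamma_a(\omega),\gamma_b(\omega))$.
There is a unique map $c\colon F\times\Omega\to\Gamma$ satisfying $c(fg,\omega)=c(f,g\omega)c(g,\omega)$ and $c(h,\omega)=\gamma_h(\omega)$ for $h=a,b$.
If $f$ has reduced length $n$, then $c(f,\cdot)$ is a product of $n$ independent random variables with law $p$.
Therefore
\begin{equation}\label{kesten}
\nu\{\omega\colon c(f,\omega)=\gamma\}\leq\eta^n\quad\mbox{for all }\gamma\in\Gamma.
\end{equation}
Let $Z$ be the set of $\omega$ such that $c(f,\omega)\neq1$ for all $f\neq1$.
Then
$$\nu(\Omega\setminus Z)\leq\sum_{n\geq1}4\cdot3^{n-1}\eta^n<\varepsilon/36.$$

We now define the semigroup.
Take the alphabet $\{a,b\}\times\Sigma$, mapped to $\Gamma$ by the second projection, and add further letters so that the image generates $\Gamma$.
Finitely many suffice if $\Gamma$ is finitely generated.
Let $S$ be the inverse monoid on this alphabet with the relations $w^2=w$, for all words $w$ in the letters and their inverses that represent $1$ in $\Gamma$.
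This is the expansion of Margolis and Meakin \cite{MM}.
The presentation shows that $S$ is $E$-unitary with maximum group image $\Gamma$.

Send the added letters to the empty set, and send $(h,\gamma)$ to the Borel bisection
$$\theta(h,\gamma)=\{(h,\omega)\colon\omega\in Z,\ h\omega\in Z,\ \gamma_h(\omega)=\gamma\}$$
of $F\ltimes\Omega$.
Extend $\theta$ to words.
If $w$ is a non-empty word and $(f,\omega)\in\theta(w)$, then $\omega\in Z$ and $c(f,\omega)$ is the image of $w$ in $\Gamma$.
When that image is $1$, the definition of $Z$ forces $f=1$, and so $\theta(w)$ is idempotent.
Thus $\theta$ is well defined on $S$.
It gives a homomorphism from $kS$ to the algebra $\B$ of $F\ltimes\Omega$.
Extend the rank functions of Proposition~\ref{bernoulli} to $\B$ by Lemma~\ref{borel}, and let $\sigma_0$ and $\sigma_1$ be their pull-backs to $kS$.

These rank functions are different.
The element $q=1+\sum_{h,\gamma}(h,\gamma)$ of $kS$ maps to $1+1_Z(a+b)1_Z$.
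This differs from $1+a+b$ by an element of rank at most $2\nu(\Omega\setminus Z)<\varepsilon/18$, for either rank function.
Hence $\sigma_1(q)<1-\varepsilon/18<\sigma_0(q)$.

On the other hand, they have the same measure.
Define a Borel map $\pi\colon\Omega\to X$ by $\pi(\omega)=\{e\in E(S)\colon\omega\in\theta(e)\}$.
Since $\sigma_i(e)=\nu(\theta(e))=\nu(\pi^{-1}(U_e))$, the measure of both is $\pi_*\nu$.

Finally, we show that $G_{\pi(\omega)}$ is trivial for almost every $\omega$.
If it is non-trivial, then $\pi(\omega)$ is fixed by some $s\in S$ which is not idempotent.
The image $\gamma$ of $s$ in $\Gamma$ is then different from $1$.
All arrows in $\theta(s)$ have the same first coordinate $f$, and $(f,\omega)$ is one of them.
As $c(f,\omega)=\gamma$, we have $f\neq1$.
Moreover $\pi(f\omega)=s\cdot\pi(\omega)=\pi(\omega)$.
Repeating the argument gives $c(f,f^n\omega)=\gamma$ for all $n\geq0$.
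But $f$ acts ergodically on $\Omega$, and so by \eqref{kesten} this confines $\omega$ to a null set depending only on $s$.
Since $S$ is countable, almost all local groups are trivial, and (3) fails.
\end{proof}

\begin{corollary}
Let $S$ be the free inverse monoid on $a$ and $b$, and let $k$ have characteristic zero.
Then $kS$ has a continuum of normalized rank functions with the same local data.
\end{corollary}

\begin{proof}
Take $J=\{0,1\}^2$, with independent coordinates $\gamma_a$ and $\gamma_b$ each equal to $0$ with probability $\varepsilon/40$.
For $h=a,b$, put $\theta(h)=\{(h,\omega)\colon\gamma_h(\omega)=1\}$.
The image of $1+a+b\in kS$ differs from the corresponding element of the crossed product by rank at most $\varepsilon/20$.
The pull-backs of $\rho_0$ and $\rho_1$ are therefore distinct, and as above both have measure $\pi_*\nu$.
If $s$ is not idempotent, then its image $f$ in $F$ is not $1$ and $\nu(\theta(s^{-1}s))<1$.
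If $s$ fixes $\pi(\omega)$ then $f^n\omega\in\theta(s^{-1}s)$ for all $n\geq0$, which by ergodicity has probability zero.
Thus almost all local groups are trivial, and all convex combinations of the two rank functions have the same local data.
\end{proof}

\end{document}
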